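\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\title{Minimal conductivity and delocalization \\ of disordered Weyl fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{proposi}{Proposition}
\newtheorem{coro}{Corollary}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\NM}{{\mathbb N}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\SM}{{\mathbb S}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\PP}{{\bf P}}
\newcommand{\EE}{{\bf E}}
\newcommand{\Mm}{{\cal M}}
\newcommand{\Tt}{{\cal T}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Wind}{{\rm Wind}}
\newcommand{\IM}{{\rm Im}}
\newcommand{\RE}{{\rm Re}}

\begin{document}

\maketitle

\begin{abstract}
A three-dimensional Weyl fermion is expected to escape Anderson localization. This paper proves quantitative forms of this statement for Weyl operators of non-zero chirality with an arbitrary bounded homogeneous potential. At every energy and every broadening, the Kubo-Greenwood conductivity satisfies a lower bound which is attained by the clean Weyl node. In every energy interval the mean square displacement grows at least logarithmically, so that the localization length is infinite. The fourth and higher moments grow with a transport exponent of at least $\frac{1}{3}$. The logarithmic bound also holds for the boundary states of four-dimensional Chern insulators on the lattice.
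\end{abstract}


\section{Overview}

The starting point of this work is the claim that disorder cannot turn a single Weyl node into an insulator. Such a node is described by the Hamiltonian $\sigma\cdot p$ on $\RM^3$. It appears on the boundary of a four-dimensional Chern insulator, and it models a Weyl semimetal as long as the scattering between nodes can be neglected \cite{AMV}. The node carries an integer, its chirality, which no bounded potential can change. In the physics literature this integer appears as the coefficient of a topological term, and that term is held responsible for the absence of localization \cite{AB}.

\vspace{.15cm}

In terms of transport, the claim raises two questions. How small can disorder make the conductivity of a Weyl node? And must the mean square displacement of a wave packet be unbounded? In two dimensions, the Chern number is a quadratic expression in the velocity, just as these two quantities are, and this is the reason why the localization length diverges at a quantum Hall transition \cite{BES}. The chirality is cubic in the velocity. The standard argument therefore only concerns derivatives in a non-commutative $L^3$-space, and to our knowledge both questions have remained open in three dimensions.

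\vspace{.15cm}

Both are answered below, with no assumption on the strength or the correlations of the disorder. The proofs use that the velocity of a Weyl fermion is a bounded operator. One of the three factors in the chirality can thus be estimated by its norm, and the other two combine into a current-current correlation. For the conductivity this can be done without any loss. For the mean square displacement it matters which of the three factors is given up, and the choice has to depend on the energies involved.

\subsection{Review of earlier results}

The conductivity of a disordered Weyl node has been studied by the self-consistent Born approximation, by renormalization and by numerics, see \cite{Fra,OK} and the review \cite{SR}. These works predict diffusion for strong disorder, and for weak disorder a conductivity which vanishes at the node up to the effect of rare regions \cite{NHS}. In particular, the Born approximation leads one to consider the clean node with an energy broadening $\eta$, whose conductivity is proportional to $\eta$ \cite{OK}.

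\vspace{.15cm}

The closest rigorous work is that of Prodan and Schulz-Baldes. They introduced higher winding numbers for disordered systems \cite{PS1}, and showed that the boundary states of a topological insulator cannot satisfy the Aizenman-Molchanov bound \cite{PS2}. This excludes the exponential decay of fractional moments of the Green function, but it gives no lower bound on the conductivity or on the mean square displacement. Power-law lower bounds on high moments are known at some energy in the Landau bands of the two-dimensional random Landau Hamiltonian \cite{GKS}. They rest on the multiscale characterization of localization in \cite{GK}, which requires a Wegner estimate and gives the transport exponent $\frac{1}{2d}$.

\vspace{.15cm}

Three ideas used below have well-known precursors. The expression of the chirality as a winding number of a Green function is standard \cite{Vol}. Estimating a topological invariant by a response function through the Cauchy-Schwarz inequality goes back at least to \cite{BES}, and \cite{OF} contains sharp bounds of this kind for periodic insulators. Finally, Vafa and Witten \cite{VW} deduced from a spectral flow that a Dirac operator in odd dimension has eigenvalues near every energy, uniformly in the gauge field.

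\subsection{Conductivity of a Weyl node}

Let us first describe the results for the two-component operator
\begin{equation}
\label{eq-Pauli}
H\;=\;\sum_{j=1}^3\sigma_j\,(p_j-A_j)\;+\;V
\end{equation}
on $L^2(\RM^3,\CM^2)$, where $\sigma_j$ are the Pauli matrices and $A_j$, $V$ are bounded real random fields whose joint distribution is translation invariant. Periodic and quasiperiodic fields are included. Let $\Sigma_j(E,\eta)$ be the Kubo-Greenwood conductivity in direction $j$ at energy $E$ and broadening $\eta>0$, in units of $e^2/h$. The first main result (Theorem~\ref{theo-Cond} and Corollary~\ref{coro-Cond} in Section~\ref{sec-Cond}) reads:

\begin{itemize}
\item[{\rm (i)}] $\frac{1}{3}\sum_j\Sigma_j(E,\eta)\geq\frac{\eta}{2\pi}$, with equality if and only if $V=E$ and ${\rm curl}\,A=0$.
\end{itemize}

\noindent Thus the clean node is the worst conductor among all Weyl fermions, at every value of $\eta$.

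\subsection{Spreading of wave packets}

Item (i) does not by itself exclude localization, since the broadened conductivity of a localized system is also of order $\eta$. For an energy interval $I$, let $D_I(T)$ be the mean square displacement of the states in $I$, per unit volume and averaged over times of order $T$. Its supremum over $T$ is the squared localization length in the sense of \cite{BES}, up to normalization. Furthermore, let $M_q(T)$ be the $q$-th moment of the displacement, with a smooth energy cut-off. The other main results (Theorems~\ref{theo-Log} and \ref{theo-Power} in Section~\ref{sec-Transport}) are:

\begin{itemize}
\item[{\rm (ii)}] $\liminf_{T\to\infty}D_I(T)/\log T\geq\frac{|I|}{16\pi^2}$ for every bounded open interval $I$.
\item[{\rm (iii)}] $M_q(T)\geq c\,T^{q/3}$ for $q\geq 4$ and large $T$, wherever the cut-off is placed.
\end{itemize}

\noindent By (ii) the localization length is infinite in every energy interval. The exponent $\frac{1}{3}$ in (iii) is the one that scaling theory assigns to the Anderson transition in three dimensions \cite{Weg}. No Wegner estimate is needed. All three inequalities are proved for any number of components and any bounded matrix-valued potential, with constants depending on the chirality. The logarithmic growth also holds in the lattice setting of \cite{PS2} (Theorem~\ref{theo-Boundary} in Section~\ref{sec-Lattice}).

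\subsection{Organization of the paper and omissions}

Section~\ref{sec-Weyl} introduces the model and derives a sum rule for the chirality. The conductivity is treated in Section~\ref{sec-Cond}, the moments in Section~\ref{sec-Transport} and the lattice systems in Section~\ref{sec-Lattice}. The Appendix contains two general facts about traces, and can be read on its own.

\vspace{.15cm}

Let us also state what is not proved. For independent disorder one expects diffusion at almost all energies, and (ii) and (iii) fall well short of this. We do not know whether they are optimal among all homogeneous potentials. Nothing is claimed about the spectral type. Finally, all bounds become empty if the total chirality vanishes, as it does when nodes of opposite chirality are coupled by the disorder.


\section{Disordered Weyl operators}
\label{sec-Weyl}

This section fixes the framework and expresses the chirality in terms of the disordered Hamiltonian. Letters $c$ and $C$ denote positive constants which may change from line to line.

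\subsection{General set-up}

Let $(\Omega,\PP)$ be a probability space with a measurable and measure preserving action $\tau$ of $\RM^3$. Given a bounded measurable function $W$ on $\Omega$ with values in the selfadjoint $N\times N$ matrices, set $W_\omega(x)=W(\tau_x\omega)$. Let $v_1,v_2,v_3$ be selfadjoint $N\times N$ matrices such that $v\cdot\xi=\sum_jv_j\xi_j$ is invertible for all $\xi\in\RM^3\setminus\{0\}$, and put $\bar v=\max_j\|v_j\|$. The associated Weyl operator is
\begin{equation}
\label{eq-Weyl}
H_\omega\;=\;v\cdot p\,+\,W_\omega\;,
\qquad
p\;=\;-\,i\,(\partial_1,\partial_2,\partial_3)\;.
\end{equation}
It is selfadjoint on the Sobolev space $H^1(\RM^3,\CM^N)$. The index $\omega$ is suppressed from now on. The chirality of $H$ is the integer
\begin{equation}
\label{eq-Chirality}
\nu\;=\;-\,\frac{1}{24\pi^2}\int_{\RM^3}\Tr\big((S_0^{-1}{\rm d}S_0)^{\wedge 3}\big)\;,
\qquad
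S_0(\xi)\;=\;\frac{v\cdot\xi+i\eta}{v\cdot\xi-i\eta}\;.
\end{equation}
By scaling, it does not depend on $\eta>0$.

\vspace{.15cm}

The bounded measurable families $Y=(Y_\omega)$ that are covariant under translations, in the same way as $H$, form a von Neumann algebra $\Mm$. The trace per unit volume $\Tt(Y)=\EE\,\Tr(\chi Y\chi)$, where $\chi$ is the indicator function of the unit cube, is a faithful normal semifinite trace on $\Mm$ \cite{LPV}. We write $L^q$ and $\|\,.\,\|_q$ for the associated non-commutative $L^q$-spaces, in which H\"older's inequality holds \cite{FK}. For Fourier multipliers, $\Tt(g(p))=(2\pi)^{-3}\int\Tr\, g(\xi)\,d\xi$. Hence $(v\cdot p-i)^{-1}\in L^4$, and the resolvent identity gives
\begin{equation}
\label{eq-L4}
\|(H-z)^{-1}\|_4\;\leq\;C\,\frac{\langle z\rangle}{|\IM\, z|}\;,
\qquad
\langle z\rangle\;=\;(1+|z|^2)^{\frac12}\;.
\end{equation}
The position operator $X$ generates trace preserving automorphisms $\alpha_k(Y)=e^{-ik\cdot X}Ye^{ik\cdot X}$ of $\Mm$, and $\nabla_jY$ denotes the derivative of $\alpha_k(Y)$ with respect to $k_j$ at $k=0$. As $\alpha_k(H)=H+v\cdot k$, the matrices $v_j=\nabla_jH$ are the velocity operators.

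\subsection{The current-current correlation measure}

For $E\in\RM$ and $\eta>0$, let us set
$$
R\;=\;(H-E-i\eta)^{-1}\;,
\qquad
L\;=\;RR^*\;=\;\ell(H)\;,
\qquad
\ell(x)\;=\;\frac{1}{(x-E)^2+\eta^2}\;.
$$
By \eqref{eq-L4}, one has $L^{\frac12}v_jL^{\frac12}\in L^2$. Left and right multiplication by $H$ are commuting selfadjoint operators on the Hilbert space $L^2$. Their joint spectral theorem provides positive measures $m_j$ on $\RM^2$, symmetric under the exchange of the two variables, such that
\begin{equation}
\label{eq-CCC}
\|f(H)\,v_j\,g(H)\|_2^2\;=\;\int |f(x)|^2\,|g(y)|^2\;m_j(dx,dy)
\end{equation}
whenever $|f|^2$ and $|g|^2$ are bounded by a multiple of $\ell$. By monotone convergence, one of the two functions may also be merely bounded if the other has compact support. Put $m=m_1+m_2+m_3$, and let $P_I$ be the spectral projection of $H$ on a bounded interval $I$. Then
\begin{equation}
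\label{eq-Finite}
\int\frac{m(dx,dy)}{\langle x\rangle^2\langle y\rangle^2}\;<\;\infty\;,
\qquad
m(I\times\RM)\;\leq\;3\,\bar v^2\,\Tt(P_I)\;<\;\infty\;.
\end{equation}

\subsection{A sum rule for the chirality}

\begin{proposi}
\label{prop-SumRule}
For all $E\in\RM$ and $\eta>0$,
$$
\IM\;\Tt\big(L\,v_1\,L\,v_2\,L\,v_3\big)\;=\;\frac{\nu}{16\,\pi\,\eta^3}\;.
$$
\end{proposi}

\noindent {\bf Proof.} Consider the Cayley transform $S=\one+2i\eta R$, which is unitary. From $\nabla_jR=-Rv_jR$ and $S^*R=R^*$ one finds
\begin{equation}
\label{eq-w}
w_j\;=\;i\,S^*\nabla_jS\;=\;2\eta\,R^*v_jR\;.
\end{equation}
The winding number defined in \eqref{eq-Wind} in the Appendix is therefore
$$
\Wind(S)\;=\;16\,\pi\,\eta^3\;\IM\;\Tt\big(L\,v_1\,L\,v_2\,L\,v_3\big)\;.
$$
Now replace $H-E$ by $v\cdot p+s(W-E)$ with $s\in[0,1]$. The resolvent of $v\cdot(p+k)+s(W-E)$ at $i\eta$ depends analytically on $(k,s)$ in both $\Mm$ and $L^4$, as its Neumann series shows. Thus Proposition~\ref{prop-Invariance} applies and the winding number is independent of $s$. For $s=0$, the Cayley transform is the Fourier multiplier $S_0(p)$. Its winding number is \eqref{eq-Chirality}, by \eqref{eq-ThreeForm} and the formula for the trace of a multiplier.
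\hfill $\Box$

\vspace{.15cm}

\noindent {\bf Example.} Let $v_j=\sigma_j$, $W=0$ and $E=0$. Then $L=(p^2+\eta^2)^{-1}$ and $\Tr(\sigma_1\sigma_2\sigma_3)=2i$. As $\int(\xi^2+\eta^2)^{-3}d\xi=\frac{\pi^2}{4\eta^3}$, one obtains $\nu=1$. Hence every operator of the form \eqref{eq-Pauli} has chirality $1$. The chirality changes sign with $v_1$ and is additive under direct sums. A system of $n_+$ nodes $\sigma\cdot p$ and $n_-$ nodes $-\sigma\cdot p$, coupled by any potential $W$, thus has $\nu=n_+-n_-$.
\hfill $\diamond$


\section{Minimal conductivity}
\label{sec-Cond}

The Kubo-Greenwood conductivity is $\frac{\pi e^2}{\hbar}\,\Tt(v_j\,\delta_\eta(H-E)\,v_j\,\delta_\eta(H-E))$, where $\delta_\eta(H-E)=\frac{\eta}{\pi}L$ is the Lorentzian of width $\eta$. In units of $e^2/h$ it becomes
$$
\Sigma_j(E,\eta)\;=\;2\,\eta^2\;\Tt\big(v_j\,L\,v_j\,L\big)\;=\;2\,\eta^2\int\ell(x)\,\ell(y)\;m_j(dx,dy)\;.
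$$
Estimating one factor $L$ in the sum rule by its norm would bound $\Sigma_j$ from below with a wrong constant. The sharp constant is obtained by comparing the sum rule with the derivative of $\eta^{-2}\Sigma_j$ in $\eta$.

\begin{theo}
\label{theo-Cond}
Let $H$ be of the form \eqref{eq-Weyl}. For all $E\in\RM$ and $\eta>0$,
\begin{equation}
\label{eq-Cond}
\big(\Sigma_1(E,\eta)\,\Sigma_2(E,\eta)\big)^{\frac12}\;\geq\;\frac{|\nu|\,\eta}{2\pi\,\|v_3\|}\;,
\end{equation}
and the same holds for every permutation of the three directions.
\end{theo}

\noindent {\bf Proof.} Fix $E$ and set
$$
K_j(\eta)\;=\;\|L^{\frac12}v_jL\|_2^2\;=\;\int\ell(x)\,\ell(y)^2\;m_j(dx,dy)\;.
$$
With $Y_1=L^{\frac12}v_1L$ and $Y_2=L^{\frac12}v_2Lv_3$, the trace in Proposition~\ref{prop-SumRule} is $\Tt(Y_1^*Y_2)$. Therefore
\begin{equation}
\label{eq-CS}
\frac{|\nu|}{16\pi\eta^3}\;=\;|\IM\;\Tt(Y_1^*Y_2)|\;\leq\;\|Y_1\|_2\,\|Y_2\|_2\;\leq\;\|v_3\|\,\big(K_1(\eta)K_2(\eta)\big)^{\frac12}\;.
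\end{equation}
On the other hand, $\partial_\eta\ell=-2\eta\ell^2$, and $\ell\to0$ as $\eta\to\infty$. The symmetry of $m_j$ and Tonelli's theorem give
\begin{equation}
\label{eq-Integrated}
\Sigma_j(E,\eta)\;=\;8\,\eta^2\int_\eta^\infty s\,K_j(s)\,ds\;.
\end{equation}
By the Cauchy-Schwarz inequality in $s$ and by \eqref{eq-CS},
$$
(\Sigma_1\Sigma_2)^{\frac12}
\;\geq\;8\,\eta^2\int_\eta^\infty s\,\big(K_1(s)K_2(s)\big)^{\frac12}ds
\;\geq\;\frac{|\nu|\,\eta^2}{2\pi\|v_3\|}\int_\eta^\infty\frac{ds}{s^2}\;,
$$
which is \eqref{eq-Cond}. A permutation of the directions at most changes the sign of $\nu$.
\hfill $\Box$

\vspace{.15cm}

For a single isotropic node, the cases of equality can be determined completely. In the following, $B={\rm curl}\,A$ is understood as a distribution, and identities between fields hold almost surely.

\begin{coro}
\label{coro-Cond}
Let $H$ be of the form \eqref{eq-Pauli} and $\eta>0$. Equality holds in \eqref{eq-Cond} if and only if $V=E$ and $B_1=B_2=0$. Moreover, $\frac13\sum_j\Sigma_j(E,\eta)\geq\frac{\eta}{2\pi}$, with equality if and only if $V=E$ and $B=0$.
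\end{coro}

\noindent {\bf Proof.} Let us first show that equality in \eqref{eq-Cond} is equivalent to the commutation of $(H-E)^2$ with $\sigma_3$. Equality in \eqref{eq-Cond} forces equality in \eqref{eq-CS} for almost every broadening $s>\eta$. For such an $s$ one has $Y_2=i\,c\,Y_1$ with some $c>0$. As $L^{\frac12}$ is injective, this reads $\sigma_2L\sigma_3=i\,c\,\sigma_1L$, that is $L\sigma_3=c\,\sigma_3L$. Taking norms gives $c=1$, so that $L$ and hence $(H-E)^2$ commute with $\sigma_3$. Conversely, this commutation implies $Y_2=iY_1$ for all $s$. Then $K_1(s)=K_2(s)=(16\pi s^3)^{-1}$, and \eqref{eq-Integrated} gives $\Sigma_1=\Sigma_2=\frac{\eta}{2\pi}$.

\vspace{.15cm}

Next let $\Pi_j=p_j-A_j$. For $\phi\in C_c^\infty(\RM^3)$ and $u\in\CM^2$,
$$
\|(H-E)\phi\,u\|^2\;=\;\Big(\sum_j\|\Pi_j\phi\|^2+\|(V-E)\phi\|^2\Big)\,|u|^2\;+\;\sum_lb_l(\phi)\,\langle u|\sigma_lu\rangle\;,
$$
where
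$$
b_l(\phi)\;=\;2\,\RE\,\langle\Pi_l\phi|(V-E)\phi\rangle\;-\;\int B_l\,|\phi|^2\;.
$$
By polarization, the quadratic form of $(H-E)^2$ is invariant under $\sigma_3$ if and only if $b_1=b_2=0$. Replacing $\phi$ by $e^{ik\cdot x}\phi$ adds $2k_l\int(V-E)|\phi|^2$ to $b_l(\phi)$. Hence $b_1=b_2=0$ is equivalent to $V=E$ and $B_1=B_2=0$. The last claim follows by applying this to the three pairs of directions, because $\sum_j\Sigma_j\geq\sum_{j<l}(\Sigma_j\Sigma_l)^{\frac12}$.
\hfill $\Box$


\section{Lower bounds on the transport}
\label{sec-Transport}

The quantity $K_j$ of the previous section gives the weight $(x-y)^{-2}$ to a transition from an energy $x$ near $E$ to a distant energy $y$. Such transitions also occur between localized states, and they can account for all of \eqref{eq-CS}. Proposition~\ref{prop-Order} in the Appendix improves the weight to $(x-y)^{-4}$. The chirality then forces transitions at all small frequencies.

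\subsection{Mean square displacement}

The displacement during time $t$ is $X_j(t)-X_j=\int_0^te^{isH}v_je^{-isH}ds$. For a bounded interval $I$, let us define
\begin{equation}
\label{eq-MSD}
D_I(T)\;=\;\int_0^\infty\frac{dt}{T}\,e^{-\frac tT}\sum_{j=1}^3\|P_I(X_j(t)-X_j)\|_2^2
\;=\;\int_{I\times\RM}\frac{2\;m(dx,dy)}{(x-y)^2+T^{-2}}\;.
\end{equation}
The second equality follows from \eqref{eq-CCC} by carrying out the integrals over $s$ and $t$.

\begin{theo}
\label{theo-Log}
Let $H$ be of the form \eqref{eq-Weyl}. For every bounded open interval $I$,
\begin{equation}
\label{eq-Log}
\liminf_{T\to\infty}\;\frac{D_I(T)}{\log T}
\;\geq\;
\liminf_{T\to\infty}\;T\,\partial_TD_I(T)
\;\geq\;\frac{|\nu|\,|I|}{16\,\pi^2\,\bar v}\;.
\end{equation}
\end{theo}

\noindent {\bf Proof.} The first inequality follows by integration. For the second, apply Proposition~\ref{prop-Order} with $Z=|H-E|$, $a(Z)=L$ and $w_j=v_j$. Together with Proposition~\ref{prop-SumRule}, it shows
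\begin{equation}
\label{eq-Ordered}
\frac{|\nu|}{16\pi\,\bar v\,\eta^3}\;\leq\;\int_{\{|x-E|\leq|y-E|\}}\ell(x)\,\ell(y)^2\;m(dx,dy)\;.
\end{equation}
Let us integrate this over $E$ in a compact interval $J\subset I$, and split the right hand side according to the position of $x$.

\vspace{.15cm}

If $x\notin I$, then $|y-E|\geq|x-E|\geq{\rm dist}(J,\RM\setminus I)>0$ on the domain of integration. Hence $\ell(x)\ell(y)^2\leq C\langle x\rangle^{-2}\langle y\rangle^{-2}$ with $C$ independent of $\eta$, and by \eqref{eq-Finite} this part contributes at most a constant. If $x\in I$, we use that $|y-E|\geq\frac12|x-y|$ on the domain of integration, and that $\int_\RM\ell(x)\,dE=\frac\pi\eta$. Altogether,
$$
\frac{|\nu|\,|J|}{16\pi\,\bar v\,\eta^3}\;\leq\;\frac{\pi}{\eta}\int_{I\times\RM}\frac{16\;m(dx,dy)}{((x-y)^2+4\eta^2)^2}\;+\;C\;.
$$
With $T=(2\eta)^{-1}$, this becomes
\begin{equation}
\label{eq-Derivative}
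\int_{I\times\RM}\frac{4\,T^{-2}\;m(dx,dy)}{((x-y)^2+T^{-2})^2}\;\geq\;\frac{|\nu|\,|J|}{16\,\pi^2\,\bar v}\;-\;\frac{C}{T^3}\;.
\end{equation}
By \eqref{eq-MSD}, the left hand side is $T\partial_TD_I(T)$. It remains to let $T\to\infty$ and then $J$ exhaust $I$.
\hfill $\Box$

\vspace{.15cm}

The same estimate can be read as a statement on the absorption at low frequencies. Set
$$
F_I(\epsilon)\;=\;m\big(\{(x,y)\,:\,x\in I,\;|x-y|\leq\epsilon\}\big)\;.
$$
If the localization length in $I$ is finite, namely if $D_I$ is bounded, then $F_I(\epsilon)=o(\epsilon^2)$ by \eqref{eq-MSD}.

\begin{coro}
One has\quad $\limsup_{\epsilon\downarrow0}\;\epsilon^{-2}F_I(\epsilon)\;\geq\;\frac{|\nu|\,|I|}{64\,\pi^2\,\bar v}\;$.
\end{coro}

\noindent {\bf Proof.} Suppose that $F_I(\epsilon)\leq\kappa\,\epsilon^2$ for $\epsilon\leq\epsilon_0$, and let $h(\epsilon)=4T^{-2}(\epsilon^2+T^{-2})^{-2}$. The left hand side of \eqref{eq-Derivative} is
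$$
-\int_0^\infty h'(\epsilon)\,F_I(\epsilon)\,d\epsilon
\;\leq\;\kappa\int_0^\infty2\,\epsilon\,h(\epsilon)\,d\epsilon\;+\;m(I\times\RM)\,h(\epsilon_0)
\;=\;4\kappa\;+\;O(T^{-2})\;.
$$
The claim now follows from Theorem~\ref{theo-Log}.
\hfill $\Box$

\subsection{Higher moments}

Every $Y\in L^2$ has an integral kernel. For $q\geq0$, let us put
$$
\|Y\|_{(q)}^2\;=\;\EE\int_{[0,1]^3}dy\int_{\RM^3}dx\;|x-y|^q\;\Tr\big(Y(x,y)^*Y(x,y)\big)\;\in\;[0,\infty]\;.
$$
Then $\|Y\|_{(0)}=\|Y\|_2$. Since $\nabla_j$ multiplies the kernel by $-i(x_j-y_j)$, one also has $\|\nabla_jY\|_2\leq\|Y\|_{(2)}$ and $\|\nabla_j^2Y\|_2\leq\|Y\|_{(4)}$. For a real cut-off function $f\in C_c^\infty(\RM)$, the time-averaged moments are
$$
M_q(T)\;=\;\int_0^\infty\frac{dt}{T}\;e^{-\frac tT}\;\|e^{-itH}f(H)\|_{(q)}^2\;.
$$

\begin{theo}
\label{theo-Power}
Let $H$ be of the form \eqref{eq-Weyl} with $\nu\neq0$, and suppose that $f=1$ on some open interval. For every $q\geq4$ there is $c>0$ such that $M_q(T)\geq c\,T^{q/3}$ for all large $T$.
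\end{theo}

\noindent {\bf Proof.} Let $S$ and $w_j$ be as in \eqref{eq-w}. Differentiating $S^*S=\one$ twice gives
$$
2\,w_j^2\;=\;2\,(\nabla_jS)^*(\nabla_jS)\;=\;-\,(\nabla_j^2S)^*S\,-\,S^*\nabla_j^2S\;,
$$
so that $\|w_j\|_4^2\leq\|\nabla_j^2S\|_2$. As $\Wind(S)=\nu$, H\"older's inequality leads to
\begin{equation}
\label{eq-Holder}
\frac{|\nu|}{2\pi}\;\leq\;\|w_1\|_2\,\|w_2\|_4\,\|w_3\|_4
\;\leq\;4\,\eta^2\;\|\nabla_1R\|_2\;\|\nabla_2^2R\|_2^{\frac12}\;\|\nabla_3^2R\|_2^{\frac12}\;.
\end{equation}

Let $J$ be a compact interval of positive length in the interior of $\{f=1\}$. For $E\in J$ and $\eta\leq1$, write $R=G+G'$ with $G=f(H)R$. We claim that $\nabla_jG'$ and $\nabla_j^2G'$ are bounded in $L^2$, uniformly in $E$ and $\eta$. Indeed, $G'=(H-i)^{-1}+h(H)$, where
$$
h(x)\;=\;\frac{1-f(x)}{x-E-i\eta}\,-\,\frac{1}{x-i}
\qquad\mbox{satisfies}\qquad
|h^{(n)}(x)|\;\leq\;C_n\langle x\rangle^{-2-n}
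$$
with uniform constants. By the Helffer-Sj\"ostrand formula \cite{Dav}, $h(H)$ is the integral over $z\in\CM$ of $(H-z)^{-1}$ against a density bounded by $C\langle z\rangle^{-6}|\IM\,z|^3$. By \eqref{eq-L4}, the first and second derivatives of $\alpha_k((H-z)^{-1})$ with respect to $k$ have $L^2$-norm at most $C\langle z\rangle^3|\IM\,z|^{-3}$. As $\langle z\rangle^{-3}$ is integrable over $\CM$, one can differentiate under the integral, and the claim follows. Thus \eqref{eq-Holder} implies
\begin{equation}
\label{eq-Product}
c\,\eta^{-2}\;\leq\;\big(1+\|G\|_{(2)}\big)\big(1+\|G\|_{(4)}\big)\;,
\qquad E\in J\;.
\end{equation}

Now $G=i\int_0^\infty e^{it(E+i\eta)}e^{-itH}f(H)\,dt$. With $T=(2\eta)^{-1}$, Plancherel's theorem shows
$$
\int_\RM\|G\|_{(q)}^2\,dE\;=\;2\pi\,T\,M_q(T)\;.
$$
Let us integrate \eqref{eq-Product} over $J$ and use the Cauchy-Schwarz inequality. For $T\geq1$ this gives
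$$
c\,T\;\leq\;\big(1+M_2(T)\big)^{\frac12}\big(1+M_4(T)\big)^{\frac12}\;.
$$
The moment $M_0=\Tt(f(H)^2)$ is finite and independent of $T$, and $M_2\leq(M_0M_4)^{\frac12}$. Hence $c\,T\leq(1+M_4(T))^{\frac34}$, which is the claim for $q=4$. For $q>4$, use $M_4\leq M_q^{4/q}M_0^{1-4/q}$.
\hfill $\Box$


\section{Boundary states on the lattice}
\label{sec-Lattice}

On a lattice, an isolated Weyl node appears on the boundary of a four-dimensional system. Its chirality is then the winding number of a unitary operator built from the boundary states. Let us therefore begin with a version of Theorem~\ref{theo-Log} for unitaries, in the general setting of the Appendix. It also applies directly to covariant quantum walks on $\ZM^3$.

\begin{proposi}
\label{prop-Unitary}
Let $U\in\Mm$ be unitary. Suppose that $k\mapsto\alpha_k(U)$ is $C^2$ in norm, that $k\mapsto\alpha_k(\nabla_jU)$ is $C^1$ with values in $L^2$, and that $\Wind(U)\neq0$. Let $m^U$ be the sum over $j$ of the joint spectral measures of $w_j=iU^*\nabla_jU\in L^2$ for left and right multiplication by $U$. For every non-empty open arc $\Gamma\subset\SM^1$ there is $c>0$ such that, for all small $\epsilon>0$,
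$$
\int_{\Gamma\times\SM^1}\frac{m^U(du,du')}{|u-u'|^2+\epsilon^2}\;\geq\;c\,\log\frac1\epsilon\;.
$$
\end{proposi}

\noindent {\bf Proof.} For $z=r\zeta$ with $0\leq r<1$ and $\zeta\in\SM^1$, consider $Q=(\one-\bar zU)^{-1}$ and the unitary $S=(U-z)Q$. Then
$$
i\,S^*\nabla_jS\;=\;(1-r^2)\;Q^*w_jQ\;,
\qquad
(1-r^2)\,QQ^*\;=\;\rho(U)\;,
\qquad
\rho(u)\;=\;\frac{1-r^2}{|u-z|^2}\;.
$$
Applying Proposition~\ref{prop-Invariance} with the parameter $r$, one obtains
$$
\Wind(U)\;=\;2\pi\;\IM\;\Tt\big(\rho(U)\,w_1\,\rho(U)\,w_2\,\rho(U)\,w_3\big)\;.
$$
The Poisson kernel $\rho$ is a function of $|u-\zeta|$. Hence Proposition~\ref{prop-Order} with $Z=|U-\zeta|$ shows
$$
c\;\leq\;\int_{\{|u-\zeta|\leq|u'-\zeta|\}}\rho(u)\,\rho(u')^2\;m^U(du,du')\;,
$$
with $c$ independent of $z$. Put $\epsilon=1-r\leq\frac12$ and integrate over $\zeta$ in a closed subarc of $\Gamma$ of positive length. As $m^U$ is finite, the part $u\notin\Gamma$ contributes $O(\epsilon^3)$. For $u\in\Gamma$, we use that the integral of $\rho(u)$ over $\zeta\in\SM^1$ is $2\pi$, and that $\rho(u')\leq C\epsilon\,(|u-u'|^2+\epsilon^2)^{-1}$ on the domain of integration. Therefore, for all $\epsilon$ below some $\epsilon_0$,
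$$
\int_{\Gamma\times\SM^1}\frac{\epsilon^2\;m^U(du,du')}{(|u-u'|^2+\epsilon^2)^2}\;\geq\;c\;.
$$
Integration against $\epsilon^{-1}d\epsilon$ up to $\epsilon_0$ concludes the proof.
\hfill $\Box$

\vspace{.15cm}

Now let $H$ be the restriction to $\ell^2(\ZM^3\times\NM,\CM^N)$ of an ergodic covariant Hamiltonian of finite range on $\ell^2(\ZM^4,\CM^N)$, in the framework of \cite{PS2}. A covariant boundary term of finite range and finite depth may be added. Suppose that the open interval $\Delta$ is a gap of the bulk Hamiltonian, and let $\nu$ be the second Chern number of the bulk Fermi projection below $\Delta$. The algebra $\Mm$ now consists of the operators that are covariant along the boundary, $\Tt$ is the trace per unit boundary volume, and $\alpha$ is generated by the three position operators parallel to the boundary. The velocities $v_j=\nabla_jH$ are bounded.

\vspace{.15cm}

Two facts are taken from Chapters 4 and 5 of \cite{PS2}. First, for $f\in C_c^\infty(\Delta)$ the matrix elements of $f(H)$ decay faster than any power, both away from the diagonal and away from the boundary. Second, let $g$ be a smooth function increasing from $0$ to $1$ with $g'\in C_c^\infty(\Delta)$. Then the bulk-boundary correspondence states that $U=e^{2\pi i\,g(H)}$ has $|\Wind(U)|=|\nu|$. By the first fact, $U$ has the regularity required in Proposition~\ref{prop-Unitary}, and $\Tt(P_I)<\infty$ if $\overline I\subset\Delta$. For such $I$, the measure $m$ on $I\times\RM$ and the mean square displacement $D_I(T)$ along the boundary are defined as in \eqref{eq-CCC} and \eqref{eq-MSD}.

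\begin{theo}
\label{theo-Boundary}
Suppose that $\nu\neq0$. For every non-empty open interval $I$ with $\overline I\subset\Delta$, there is $c>0$ such that $D_I(T)\geq c\,\log T$ for all large $T$.
\end{theo}

\noindent {\bf Proof.} Choose $g$ with $g'\in C_c^\infty(I)$, put $\phi=e^{2\pi ig}$ and let $\Lambda$ be the Lipschitz constant of $\phi$. Let $\Gamma$ be an open arc not containing $1$, so that $\phi^{-1}(\Gamma)\subset I$. Write $\phi-1$ as a Fourier integral and apply Duhamel's formula. This shows that $P_I\nabla_jU$ is obtained from $P_Iv_j\in L^2$ by applying the function
$$
\phi^{[1]}(x,y)\;=\;\frac{\phi(x)-\phi(y)}{x-y}\;,
\qquad
\phi^{[1]}(x,x)\;=\;\phi'(x)\;,
$$
of the left and right multiplications by $H$. On $\Gamma\times\SM^1$, the measure $m^U$ is therefore the image of $|\phi^{[1]}|^2\,m$ under $\phi\times\phi$. As $|\phi^{[1]}|\leq\Lambda$,
$$
\frac{|\phi^{[1]}(x,y)|^2}{|\phi(x)-\phi(y)|^2+\epsilon^2}\;\leq\;\frac{1}{(x-y)^2+\Lambda^{-2}\epsilon^2}\;.
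$$
The claim follows from Proposition~\ref{prop-Unitary} with $\epsilon=\Lambda/T$.
\hfill $\Box$


\appendix

\section{Winding numbers and a trace inequality}

In this appendix, $\Mm$ is a von Neumann algebra with a faithful normal semifinite trace $\Tt$ and a trace preserving action $\alpha$ of $\RM^3$, whose generators are $\nabla_1,\nabla_2,\nabla_3$. If $S\in\Mm$ is unitary and the selfadjoint operators $w_j=iS^*\nabla_jS$ lie in $\Mm\cap L^2$, the winding number of $S$ is
\begin{equation}
\label{eq-Wind}
\Wind(S)\;=\;2\pi\;\IM\;\Tt(w_1w_2w_3)\;.
\end{equation}
By cyclicity, $\Tt(w_1w_3w_2)$ is the complex conjugate of $\Tt(w_1w_2w_3)$. With $\theta_j=S^*\nabla_jS$ and the antisymmetric tensor $\varepsilon$, one thus has
\begin{equation}
\label{eq-ThreeForm}
\Wind(S)\;=\;-\,\frac{\pi}{3}\sum_{j,l,n}\varepsilon_{jln}\,\Tt(\theta_j\theta_l\theta_n)\;.
\end{equation}
Up to the sign convention, this is the odd Chern number of \cite{PS1}. Its homotopy invariance is standard, and the proof is included for the precise form used above.

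\begin{proposi}
\label{prop-Invariance}
Let $s\mapsto S_s$ be a path of unitaries. Suppose that $S(k,s)=\alpha_k(S_s)$ is $C^2$ in norm, and that the three operators $S^*\partial_{k_j}S$ are $C^1$ functions of $(k,s)$ with values in $L^2$. Then $\Wind(S_s)$ is constant.
\end{proposi}

\noindent {\bf Proof.} Consider the $\Mm$-valued $1$-form $\theta=S^*{\rm d}S$ in the four variables $(k,s)$. Each coefficient of $\theta^{\wedge3}$ contains at least two factors in $L^2$, so that $\Tt(\theta^{\wedge3})$ is a $3$-form of class $C^1$. From ${\rm d}\theta=-\theta\wedge\theta$ one gets ${\rm d}\,\Tt(\theta^{\wedge3})=-\Tt(\theta^{\wedge4})$, which vanishes by graded cyclicity. Because $\alpha$ preserves the trace, the coefficients of $\Tt(\theta^{\wedge3})$ do not depend on $k$. Closedness then says that the coefficient of ${\rm d}k_1\wedge{\rm d}k_2\wedge{\rm d}k_3$ does not depend on $s$ either. By \eqref{eq-ThreeForm}, this is the claim.
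\hfill $\Box$

\vspace{.15cm}

The second result estimates a trace of three factors by two of them. Let $Z\geq0$ be a selfadjoint operator affiliated with $\Mm$, and $a:[0,\infty)\to(0,\infty)$ a bounded Borel function. Let $w_1,w_2,w_3$ now be any selfadjoint elements of $\Mm$ such that $b_j=a(Z)^{\frac12}w_j\,a(Z)^{\frac12}\in L^2$. Define measures $\mu_j$ on $[0,\infty)^2$ by requiring $a(s)a(t)\,\mu_j(ds,dt)$ to be the joint spectral measure of $b_j$ for left and right multiplication by $Z$.

\begin{proposi}
\label{prop-Order}
With $\bar w=\max_j\|w_j\|$, one has
$$
\big|\Tt\big(a(Z)\,w_1\,a(Z)\,w_2\,a(Z)\,w_3\big)\big|
\;\leq\;\bar w\;\sum_{j=1}^3\int_{\{s\leq t\}}a(s)\,a(t)^2\;\mu_j(ds,dt)\;.
$$
\end{proposi}

\noindent {\bf Proof.} The trace is a sum over three spectral values of $Z$, and we split it according to which of them is the smallest. For $\delta>0$ and $n\geq0$, let $Q_n$ be the spectral projection of $Z$ on $[n\delta,\infty)$, and let $P_n=Q_n-Q_{n+1}$. Set
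$$
\Theta(Y_1,Y_2,Y_3)\;=\;\Tt(Y_1b_1Y_2b_2Y_3b_3)\;.
$$
The trace to be estimated is $\Theta(Q_0,Q_0,Q_0)$. Moreover, $\Theta(Q_n,Q_n,Q_n)\to0$ because $\|Q_nb_j\|_2\to0$. Telescoping gives
\begin{equation}
\label{eq-Telescope}
\Theta(Q_0,Q_0,Q_0)\;=\;\sum_{n\geq0}\Big(\Theta(P_n,Q_n,Q_n)+\Theta(Q_{n+1},P_n,Q_n)+\Theta(Q_{n+1},Q_{n+1},P_n)\Big)\;.
\end{equation}
In each term, the factor which is not adjacent to $P_n$ is estimated in norm. With $\beta_{j,n}=\|P_nb_jQ_na(Z)^{\frac12}\|_2$, the first term satisfies
$$
|\Theta(P_n,Q_n,Q_n)|
\;=\;\Big|\Tt\Big(\big(P_nb_1Q_na(Z)^{\frac12}\big)\,w_2\,\big(a(Z)^{\frac12}Q_nb_3P_n\big)\Big)\Big|
\;\leq\;\bar w\,\beta_{1,n}\,\beta_{3,n}\;.
$$
By cyclicity and $Q_{n+1}\leq Q_n$, the other two are bounded by $\bar w\,\beta_{1,n}\beta_{2,n}$ and $\bar w\,\beta_{2,n}\beta_{3,n}$. The sum of the three bounds is at most $\bar w\sum_j\beta_{j,n}^2$. Finally,
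$$
\sum_{n\geq0}\beta_{j,n}^2\;\leq\;\int_{\{s<t+\delta\}}a(s)\,a(t)^2\;\mu_j(ds,dt)\;.
$$
The integrand is integrable over all of $[0,\infty)^2$, because $a$ is bounded and $b_j\in L^2$. Inserting these estimates into \eqref{eq-Telescope} and letting $\delta\downarrow0$ concludes the proof.
\hfill $\Box$


\end{document}
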